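\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\AQ}{AQ}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bA}{\mathbb{A}}

\begin{document}
\title{Derived Modules Over a Chiral Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Modules over a chiral algebra $A$ on a power $X^{I_0}$ of a curve can be defined in two ways. A chiral module is a sheaf with one action map, subject to the Jacobi identity. A factorization module is a compatible family of sheaves on all the spaces $X^n\times X^{I_0}$. Rozenblyum \cite[Theorem 3.5.1]{R} proved that the two abelian categories are equivalent, extending the case of one point in \cite{BD}. For complexes, the two definitions lead to two categories:
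\begin{enumerate}
\item The derived category $D(A)$ of chiral modules, which is the one used in representation theory.
\item The $\infty$-category $\Fact(A)$ of derived factorization modules, which is the one used in the geometric Langlands program.
\end{enumerate}

Francis and Gaitsgory \cite{FG} identified $\Fact(A)$ with chiral modules up to coherent homotopy. To compare it with $D(A)$, one has to remove the homotopies. The closest result we know is \cite[Theorem 4.3.9 and Appendix D]{GLC}. It describes the bounded below part $\Fact^+(A)$ by means of the horizontal loop space when $A$ is commutative and almost finitely presented, and it treats a class of Lie-* algebras along the way. It is also observed there that some finiteness condition is needed. For ind-holonomic commutative algebras, see \cite[Appendix D]{Bo}.

We prove a derived form of Rozenblyum's theorem which requires neither commutativity nor finite presentation, and we show that its hypotheses cannot be dropped.
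\begin{enumerate}
\item[(a)] Let $A$ be any chiral algebra which is countably generated as a $D$-module, on any smooth curve. Then $A$ has a resolution $B$ by free chiral algebras, and on every power of the curve
\[ D^+(B)\simeq \Fact^+(A). \]
The whole of $\Fact(A)$ is the left completion of $D(B)$ (Theorem \ref{main}).
\item[(b)] The resolution can be omitted exactly when certain explicit pro-sheaves vanish (Corollary \ref{crit}). They vanish for filtered vertex algebras whose associated graded algebra is conical and of finite type, for example for universal affine $W$-algebras. For conical commutative algebras, finite type is also necessary (Theorem \ref{va}). In particular $D^+(A)\simeq\Fact^+(A)$ fails for a positively graded vertex algebra with one generator.
\item[(c)] For the free commutative algebra on $\aleph_1$ generators, no resolution at all has the property in (a). The completion is needed already for one generator (Propositions \ref{aleph} and \ref{unb}).
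\end{enumerate}

The Chevalley complex of a free chiral algebra is made of line bundles on powers of $X$. A cohomology class is therefore a countable family of polar parts, and a diagonal argument kills all of them at once. Free vertex algebras with prescribed locality were studied by Roitman \cite{Ro}. Their description by line bundles goes back to \cite{FS} and \cite[\S 3.10]{BD}, and is a case of the quadratic duality of \cite{GLZ}. Testing the comparison on an inverse system of cyclic modules follows \cite[\S 3.6]{BD} and \cite{GLC}. The modules $P_m$ in Section \ref{vertex} are analogues of Raskin's generalized vacuum modules for $W$-algebras \cite{Ra}.

Section \ref{conv} collects the results we use. Section \ref{free} constructs free algebras and resolutions. Section \ref{equiv} proves (a) and the criterion in (b). Section \ref{vertex} treats vertex algebras, and Section \ref{counter} contains the counterexamples.

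\section{Notation and Conventions}\label{conv}
Let $X$ be a smooth geometrically connected curve over a field $k$ of characteristic $0$. Fix a nonempty finite set $I_0$ and put $S=X^{I_0}$. Let $Z\subset X\times S$ be the sum of the graphs of the projections $S\to X$, and let $Z_1,\dots,Z_n$ be its pullbacks to $X^n\times S$. On $X^n\times S$ we use sheaves which are right $D$-modules along $X^n$ and quasi-coherent along $S$. We write $\ind$ for induction from $\cO$-modules, $p$ for the projection to $S$, and $j$ for the complement of the relevant diagonals. For a quasi-coherent sheaf $M$ on $S$, put
\[ \Gamma_n(M)=\mathcal H^n_{Z_1\cap\dots\cap Z_n}(\omega_{X^n}\boxtimes M). \]
This functor is exact. A chiral module is a sheaf $M$ with an action $j_*j^*(A\boxtimes M)\to\Gamma_1(M)$ as in \cite[Definition 3.4.1]{R}.

DG chiral algebras are strict and lie in cohomological degrees $\le0$. A \emph{graded} algebra or module is one with zero differential. We use both unital and nonunital algebras, and modules over the former are unital. For nonunital $B$ put $B_+=\omega_X\oplus B$; then $B$ and $B_+$ have the same DG modules. Let $D(B)$ be the $\infty$-category obtained from DG chiral $B$-modules on $S$ by inverting quasi-isomorphisms.

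We use the categories $D\mathcal M(Ran)$ and $D\mathcal M(Ran_{I_0})$ of \cite[\S 3.2, \S 6]{R}, and write $\otimes$ for the chiral tensor product in them. Let $r_n$ be the direct image from $X^n$, respectively from $X^n\times S$. It is left adjoint to restriction, and it takes $j_*j^*(P\boxtimes P')$ to the tensor product. The restrictions of $r_nP$ are computed by pull-push along the locus where two configurations have the same underlying set. In particular
\begin{equation}\label{adj}
\Hom(r_nP,r_1Q)=\RHom(P,\Delta_*Q),\qquad \Hom(r_nP,r_0N)=\RHom(P,\Gamma_nN)
\end{equation}
in the first and second category respectively. Both categories receive a tensor functor from complexes of diagrams of sheaves on the powers of $X$, where $\otimes$ is exact. DG chiral algebras and modules are strict Lie algebras and modules there. We form explicit complexes there as well, such as the Chevalley complexes
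\[ C(B)=\Sym^{>0}(B[1]),\qquad C(B,M)=\Sym(B[1])\otimes M. \]

\paragraph{Chiral Koszul duality.}
We use the following theorem \cite[Theorem 1.2.4 and \S 7.3]{FG}. \emph{The functor $C$ is an equivalence from Lie algebras in $D\mathcal M(Ran)$ supported on $X$ to factorization coalgebras. The functor $C(B,-)$ is an equivalence from $B$-modules in $D\mathcal M(Ran_{I_0})$ supported on $S$ to factorization comodules over $C(B)$. On underlying objects, $B=C(B)|_X[-1]$ and $M=C(B,M)|_S$.} The proof rests on the pro-nilpotence of $\otimes$. It applies equally with auxiliary gradings, and to sheaves which are only quasi-coherent along $S$ (see also \cite[Appendix D]{GLC}).

We write $\Fact(B)$ for either of these two module categories, and $\Hom_B$ for its mapping complexes. It depends only on the quasi-isomorphism type of $B$. For unital $B$ we keep the full subcategory of objects whose cohomology sheaves are unital modules. The unit acts by an idempotent field, so this condition is stable under extensions.

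The objects $r_nP$ with $P$ connective generate a $t$-structure for which $\otimes$ is right $t$-exact. By (\ref{adj}), $r_0$ is $t$-exact. Since $B$ is connective, $\Fact(B)$ inherits a $t$-structure, and by (\ref{adj}) its heart is the category of chiral $H^0(B)$-modules. The forgetful functor to complexes on $S$ is conservative, $t$-exact and preserves colimits. The $t$-structure is left complete, because limits are computed on each $X^n\times S$ separately and $\Gamma_n$ is exact. Regarding a strict module as a homotopy module gives a functor
\[ \Psi: D(B)\longrightarrow\Fact(B). \]
It is $t$-exact, preserves direct sums, and is an equivalence on hearts. For $B$ in degree $0$, this last equivalence is that of \cite{R}.

\section{Free Chiral Algebras}\label{free}
\subsection{Line Bundles on Powers of the Curve}
Let $E,E'$ be line bundles on $X$, and let $x:E\to B$ and $y:E'\to B$ be homogeneous $\cO$-linear maps to a DG chiral algebra. Call $x$ and $y$ \emph{$n$-local} if the bracket vanishes on $(E\boxtimes E')(-n\Delta)$. Let $v$ be a global section of a module $M$. Say that $x$ has \emph{pole order $\le n$ on $v$} if the action map $E\boxtimes\cO_S\to\Gamma_1(M)$ defined by $x$ and $v$ vanishes on $(E\boxtimes\cO_S)(-nZ)$. Both conditions hold for large $n$, since the source is coherent and the target is supported on the divisor.

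Fix a set $\Sigma$, a line bundle $E_a$ and an integer $|a|\ge0$ for each $a\in\Sigma$, and a symmetric function $\ell:\Sigma\times\Sigma\to\NN$. For a word $c\in\Sigma^n$ and a function $\alpha:\Sigma\to\NN$, put $|c|=\sum|c_i|$ and
\[ \cL_c=(E_{c_1}\boxtimes\dots\boxtimes E_{c_n})\Big(-\sum_{i<j}\ell(c_i,c_j)\Delta_{ij}\Big),\qquad
\cL_c^\alpha=(\cL_c\boxtimes\cO_S)\Big(-\sum_i\alpha(c_i)Z_i\Big). \]
Define objects of $D\mathcal M(Ran)$ and $D\mathcal M(Ran_{I_0})$ by
\[ K=\bigoplus_{n\ge1}\Big(\bigoplus_{c\in\Sigma^n}r_n\ind\cL_c[n+|c|]\Big)_{\fS_n},\qquad
K^\alpha=\bigoplus_{n\ge0}\Big(\bigoplus_{c\in\Sigma^n}r_n\ind\cL^\alpha_c[n+|c|]\Big)_{\fS_n}. \]
The symmetric group acts with the Koszul signs of the factors $E_a[1+|a|]$. These objects are graded by \emph{multidegree}, which records how often each letter occurs.

\begin{propn}\label{univ}
\begin{enumerate}
\item There is a universal nonunital graded chiral algebra $F$ with maps $a:E_a\to F^{-|a|}$ such that $a$ and $b$ are $\ell(a,b)$-local. It is generated by these maps, and $C(F)\simeq K$.
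\item There is a universal graded $F$-module $U_\alpha$ with a section $1_\alpha$ of degree $0$ on which each $a$ has pole order $\le\alpha(a)$. It is generated by $1_\alpha$, and $C(F,U_\alpha)\simeq K^\alpha$.
\item These identifications preserve multidegrees. When $\ell$ or $\alpha$ is lowered, the canonical maps correspond to the inclusions of line bundles.
\end{enumerate}
\end{propn}
\begin{proof}
Split a word $c$ into subwords $c'$ and $c''$. Where the two groups of coordinates are disjoint, $\cL_c=\cL_{c'}\boxtimes\cL_{c''}$. Where the first group also avoids $Z$, we have $\cL^\alpha_c=\cL_{c'}\boxtimes\cL^\alpha_{c''}$. Restriction to these open sets makes $K$ a cocommutative coalgebra and $K^\alpha$ a comodule. They factorize, because a tuple whose underlying set is a disjoint union splits uniquely into two such groups. Koszul duality gives $K=C(F)$ and $K^\alpha=C(F,U_\alpha)$, where
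\begin{equation}\label{formula}
F=\bigoplus_{n\ge1}\Big(\bigoplus_c\Delta^!\ind\cL_c[n-1+|c|]\Big)_{\fS_n},\quad
U_\alpha=\bigoplus_{n\ge0}\Big(\bigoplus_c p_*\mathcal H^n_{Z_1\cap\dots\cap Z_n}(\cL_c^\alpha)[|c|]\Big)_{\fS_n}.
\end{equation}
Here we used that the local cohomology of a line bundle along a complete intersection lies in the degree equal to the codimension. For the same reason the term of $F$ indexed by $c$ lies in degree $-|c|$.

Keep $|c|$ as an auxiliary grading. Among objects whose piece of auxiliary degree $q$ lies in cohomological degree $-q$, the spaces of chiral operations are discrete by (\ref{adj}). Hence $F$ and $U_\alpha$ are strict graded objects, and so are the morphisms constructed below. The generators are the terms with $n=1$ in $F$ and $n=0$ in $U_\alpha$.

\emph{The relations hold.} The restriction of $C(F)[-2]$ to $X^2$ is the fiber of the bracket. By adjunction $\cL_{(a,b)}[|a|+|b|]$ maps to this fiber, and off the diagonal the map is $a\boxtimes b$. So the bracket kills $\cL_{(a,b)}$. The same argument on $X\times S$ shows that the action on $1_\alpha$ kills $\cL_a^\alpha$.

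\emph{The generators generate.} Let $Q$ be the quotient by brackets of the part of $F$ of word length $n\ge2$ and degree $-q$, regarded as a sheaf in degree $0$. The projection defines a map $C(F)\to r_1Q[1+q]$, whose restriction to $X$ is surjective. Its components lie in $H^{1-n}\RHom(\ind\cL_c,\Delta_*Q)=0$. Thus $Q=0$. For $U_\alpha$ and $n\ge1$, use $H^{-n}\RHom(\ind\cL^\alpha_c,\Gamma_nQ)=0$ instead.

\emph{Morphisms exist.} Let $x_a:E_a\to B^{-|a|}$ satisfy the locality conditions. The products $x_{c_1}\boxtimes\dots\boxtimes x_{c_n}$ map $\cL_c$ to $j_*j^*B^{\boxtimes n}$. The Chevalley differential kills the image, since $\cL_c$ vanishes to order $\ell(c_i,c_j)$ along $\Delta_{ij}$. We get a map of coalgebras $K\to C(B)$, hence a map $F\to B$ with $a\mapsto x_a$. For $B=F$ and $x_a=a$ this is the identity, by generation. Similarly, a section $v$ of a module $M$ with the given pole orders defines a map of comodules $K^\alpha\to C(F,M)$. This gives $U_\alpha\to M$ with $1_\alpha\mapsto v$.

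Finally, the inclusions of line bundles are maps of coalgebras and comodules which preserve the generators. This proves (3).
\end{proof}

\subsection{Resolutions}
\begin{defn}
A DG chiral algebra is quasi-free if its underlying graded algebra is $F$ (or $F_+$ in the unital case) for some data as above with $\Sigma$ countable.
\end{defn}

\begin{lemma}\label{res}
Let $A$ be a DG chiral algebra whose cohomology sheaves are countably generated $D$-modules. There is a quasi-isomorphism $B\to A$ with $B$ quasi-free. If $A$ is commutative, one can take $\ell=0$.
\end{lemma}
\begin{proof}
Start with $0$, or with $\omega_X$ in the unital case. Suppose that $B\to A$ has been constructed with generators $|a|<n$, and that its cone is exact in degrees $>-n$. Choose countably many maps from line bundles $E_b$ to the cycles of the cone in degree $-n$ which generate its cohomology there. Their components are maps $db:E_b\to B^{1-n}$ and $x_b:E_b\to A^{-n}$. Adjoin generators $b$ with $|b|=n$.

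We must choose $\ell(a,b)$ for $b$ new and $|a|\le n$. We require that the three pairs
\[ (x_a,x_b),\qquad (da,b),\qquad (a,db) \]
be $\ell(a,b)$-local, and proceed by induction on $|a|$. The bracket of $da$ and $b$ lies in multidegrees where $b$ occurs once and all other letters $a'$ have $|a'|<|a|$. By Proposition \ref{univ}(3), it depends only on values of $\ell$ already chosen. The same holds for $(a,db)$: by symmetry if $|a|=n$, and because both lie in the old algebra otherwise. So any sufficiently large value works.

Let $\epsilon$ have degree $-1$ and square zero. By the universal property, $a\mapsto a+\epsilon\,da$ extends to a homomorphism, that is, $d$ extends to a derivation. Likewise $a\mapsto x_a$ extends to a homomorphism to $A$. The identity $d^2=0$ and the compatibility with the differential of $A$ hold on generators, hence everywhere. The new cone is exact in degrees $\ge-n$. Now take the union over $n$.

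An algebra generated by pairwise $0$-local sections is commutative. Hence for commutative $A$ the choice $\ell=0$ meets all the requirements.
\end{proof}

Let $B$ be quasi-free. Call $\alpha$ \emph{admissible} if $da$ has pole order $\le\alpha(a)$ on $1_\alpha$ for every $a$. That pole order depends only on the values $\alpha(a')$ with $|a'|<|a|$. By induction on $|a|$, every function is therefore bounded above by an admissible one. For admissible $\alpha$, apply the universal property to $U_\alpha[\epsilon]$, with $a$ acting as $a+\epsilon\,da$. This gives $U_\alpha$ a unique structure of DG $B$-module with $d1_\alpha=0$. From now on $\alpha$ runs over admissible functions.

\section{Equivalence of Categories}\label{equiv}
\subsection{Generating Systems}
This section is devoted to the following theorem.

\begin{thm}\label{main}
Let $A$ be a DG chiral algebra, unital or not, whose cohomology sheaves are countably generated $D$-modules. Let $B\to A$ be any quasi-isomorphism with $B$ quasi-free. Then on every power $S=X^{I_0}$ the functor
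\[ \Psi:D(B)\longrightarrow\Fact(B)\simeq\Fact(A) \]
is an equivalence on bounded below objects. It identifies $\Fact(A)$ with the left completion of $D(B)$.
\end{thm}

Let $B$ be any DG chiral algebra. A \emph{generating system} is a directed inverse system of DG modules $P_\alpha$ in degrees $\le0$, with compatible sections $1_\alpha$ of degree $0$, which has the following property. For each DG module $N$, evaluation identifies the colimit of the complexes of strict module maps $P_\alpha\to N$ with $\Gamma(S,N)$. Every section has finite pole orders, so the modules $U_\alpha$ form a generating system.

\begin{lemma}\label{test}
Let $\{P_\alpha\}$ be a generating system.
\begin{enumerate}
\item For every DG module $N$, we have $\colim_\alpha\Hom_{D(B)}(P_\alpha,N)\simeq R\Gamma(S,N)$.
\item The functor $\Psi$ is an equivalence on bounded below objects if and only if
\begin{equation}\label{eff}
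\colim_\alpha\Hom_B(P_\alpha,N)\longrightarrow R\Gamma(S,N)
\end{equation}
is a quasi-isomorphism for all $N$ in the heart. In that case $\Hom_{D(B)}(M,N)\simeq\Hom_B(M,N)$ for all $M$ and all bounded below $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Morphisms to $N$ in the derived category are the colimit, over quasi-isomorphisms $N\to N'$, of homotopy classes of maps to $N'$. So the $i$-th cohomology of the left side of (1) is $\colim_{N'}H^i\Gamma(S,N')$. The \v Cech resolution of $N'$ for a finite affine cover is again a DG module. Hence this colimit is $H^iR\Gamma(S,N)$. This proves (1), and the ``only if'' part of (2).

For the converse we use the effaceability argument of \cite{Be}. Fix a bounded below $N$, and let $Q(M)$ be the cone of $\Hom_{D(B)}(M,N)\to\Hom_B(M,N)$. For a line bundle $\mathcal E$ on $S$ we have $\colim Q(P_\alpha\otimes\mathcal E)=0$. Indeed, each degree involves only finitely many cohomology sheaves of $N\otimes\mathcal E^{-1}$.

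We show that $H^nQ(M)=0$ for all connective $M$, by induction on $n$. This is clear for $n\ll0$. Let $q\in H^nQ(M)$. The sheaf of $0$-cycles of $M$ is a quotient of a sum of line bundles $\mathcal E$. Each map $\mathcal E\to M$ extends to some $P_\alpha\otimes\mathcal E$, and after increasing $\alpha$ the pullback of $q$ vanishes. The sum of these maps is a map $P\to M$ which is surjective on $H^0$ and kills $q$. Its fiber $M'$ is connective, and $q$ comes from $H^{n-1}Q(M')=0$.

Any $M$ is the colimit of its truncations $\tau^{\le n}M$, so $Q(M)=0$ for all $M$. The hearts agree, so all bounded objects lie in the essential image. Bounded below objects are colimits of their truncations, so they do too.
\end{proof}

\subsection{Filtrations}
Suppose that $B$ and a DG module $P$ have compatible exhaustive increasing filtrations indexed by $\NN$. For a DG module $N$, let $N_0$ be the $\gr B$-module obtained by restriction along $\gr B\to\gr_0B=B_{\le0}$.

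\begin{lemma}\label{filt}
There is a weight decomposition $\Hom_{\gr B}(\gr P,N_0)=\prod_{w\ge0}L_w$. The complex $\Hom_B(P,N)$ is the limit of a tower, natural in $P$, with layers $L_0,L_1,\dots$. If $B_{\le0}=0$, then $L_w=\Hom(C(\gr B,\gr P)_w,r_0N)$.
\end{lemma}
\begin{proof}
Let $\mathsf U(B)$ be the enveloping algebra for the chiral tensor product. By the PBW theorem, $P$ has the Chevalley--Eilenberg resolution $\mathsf U(B)\otimes\Sym(B[1])\otimes P$. It is the union of the DG submodules $\mathsf U(B)\otimes(\Sym(B[1])\otimes P)_{\le w}$. In the $w$-th quotient, the differential moves only elements of $B_{\le0}$ into $\mathsf U(B)$. So this quotient is induced from the $B_{\le0}$-module
\[ Y_w=\mathsf U(B_{\le0})\otimes(\Sym(\gr B[1])\otimes\gr P)_w. \]
This module is filtered by free modules, so the induction is derived and the layer is $L_w=\Hom_{B_{\le0}}(Y_w,N)$. For $\gr B$ and $\gr P$ we obtain the same modules $Y_w$. Their direct sum is the result of inducing the resolution of $\gr P$ along $\gr B\to B_{\le0}$. This gives the weight decomposition.
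\end{proof}

The next lemma is where countability enters.

\begin{lemma}\label{key}
Let $\Sigma$ be countable. Then (\ref{eff}) is a quasi-isomorphism for the nonunital graded algebra $F$ and the system $\{U_\alpha\}$.
\end{lemma}
\begin{proof}
Filter by word length. By Proposition \ref{univ} and (\ref{adj}), the $n$-th layer is
\begin{equation}\label{layer}
\Big(\prod_{c\in\Sigma^n}\RHom_{\cO}(\cL_c^\alpha,\Gamma_nN)[-n-|c|]\Big)^{\fS_n}.
\end{equation}
It lies in degrees $\ge n$, and for $n=0$ it is $R\Gamma(S,N)$. So it suffices to show that for $n\ge1$ each cohomology class $(\phi_c)$ of (\ref{layer}) dies when $\alpha$ is increased.

For each $i$ we have $\colim_m\Gamma_n(N)(mZ_i)=0$, and cohomology commutes with filtered colimits. So there is an integer $m_c$ such that $\phi_c$ restricts to zero on $\cL_c^\alpha(-m_cZ_i)$ for each single $i$. Identify $\Sigma$ with a subset of $\NN$ and put
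\[ \beta(a)=\alpha(a)+\max\{m_c\ :\ c_1,\dots,c_n\le a\}. \]
The maximum is over a finite set. Given $c$, choose $i$ with $c_i$ largest. Then $\cL_c^\beta\subset\cL_c^\alpha(-m_cZ_i)$, so $\phi_c$ restricts to zero on $\cL^\beta_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for nonunital algebras]
Let $N$ be in the heart. Filter $B$ and $U_\alpha$ by the subcomplexes of elements of degree $\ge-q$. The associated graded objects are $F$ and $U_\alpha$ with zero differential. By Lemma \ref{filt}, $\Hom_B(U_\alpha,N)$ has layers $L_q$ whose product is $\Hom_F(U_\alpha,N_0)$. Evaluation at $1_\alpha$ factors through $L_0$. So Lemma \ref{key} gives $\colim L_0=R\Gamma(S,N)$ and $\colim L_q=0$ for $q>0$. The layer $L_q$ lies in degrees $\ge q$, so each degree involves finitely many layers. Hence (\ref{eff}) holds for $B$, and Lemma \ref{test} applies. The last assertion of the theorem follows because $\Fact(B)$ is left complete.
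\end{proof}

\subsection{Units}
The next lemma is a form of \cite[Proposition 3.14.1]{CR}. We prove it for our definition of unital modules.

\begin{lemma}\label{unit}
Let $\Sigma$ be arbitrary, $M$ a graded $F$-module in degrees $\le0$, and $N$ a module in degree $0$. Then restriction $\Hom_{F_+}(M,N)\to\Hom_F(M,N)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Both sides are limits over the countable subsets of $\Sigma$, so assume that $\Sigma$ is countable. Let $\Pi=F_+\times F$, regarded as a nonunital algebra. Write $M_1$ and $M_0$ for $M$ viewed as a $\Pi$-module through the first and second projection, and likewise for $N$. Let
\[ \rho_i:\Hom_\Pi(M_i,N_i)\longrightarrow\Hom_F(M,N) \]
be restriction along the diagonal map $F\to\Pi$.

\emph{The map $\rho_0$ is a quasi-isomorphism.} The factor $F_+$ commutes with $F$ and acts by zero. So the Chevalley--Eilenberg resolution gives
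\[ \Hom_\Pi(M_0,N_0)=\Hom_F(M,N)\oplus\Hom_F(C(F_+)\otimes M,N), \]
and $\rho_0$ is the identity on the first summand. Since $F_+$ has a unit, the restriction of $C(F_+)$ to $X^J$ lies in degrees $\le-|J|$ \cite[3.4.12]{BD}. The object $C(F_+)$ is the colimit of the direct images of these restrictions. For every $n$, the sets with $|J|\ge n$ are cofinal. Indeed, the category of surjections from such sets to a fixed $I$ is contracted by the natural maps $J\leftarrow J\times_IJ'\to J'$, for any fixed object $J'$. Thus $C(F_+)$ lies in degrees $\le-n$ for all $n$, and the second summand vanishes.

\emph{The map $\rho_1$ is a quasi-isomorphism.} Adjoin to $F$ generators $e,\xi$ of degrees $0,-1$, with line bundle $\omega_X$, which are $0$-local with all generators. Put $d\xi=e^2-e$, and call the resulting nonunital quasi-free algebra $B'$. Then $B'_+$ is the tensor product of $F_+$ with the jet algebra of $k[e,\xi]$. Since $k[e]/(e^2-e)$ is \'etale, that jet algebra is a resolution of $\cO_X\times\cO_X$. So evaluation at $e=1$ and $e=0$ is a quasi-isomorphism $B'\to\Pi$. By the nonunital theorem, $\rho_i$ is the restriction map from $\Hom_{D(B')}(M_i,N_i)$ to $\Hom_{D(F)}(M,N)$. The automorphism $e\mapsto1-e$ of $B'_+$ acts on $D(B')=D(B'_+)$. It exchanges the indices $0$ and $1$ and fixes $F$. Hence it identifies $\rho_0$ with $\rho_1$.

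Now $F_+$ is a retract of $\Pi$, so $\Hom_{F_+}(M,N)\to\Hom_\Pi(M_1,N_1)$ is split injective. Its composite with $\rho_1$ is the map in the lemma, which is therefore injective on cohomology. It is surjective because every class over $F$ comes from $D(F)=D(F_+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for unital algebras]
By Lemma \ref{unit}, Lemma \ref{key} holds for $F_+$. The rest of the nonunital proof is unchanged.
\end{proof}

\begin{cor}\label{addunit}
For nonunital $A$ as in Theorem \ref{main}, restriction $\Fact(A_+)\to\Fact(A)$ is an equivalence.
\end{cor}
\begin{proof}
Both sides are the left completion of $D(B_+)=D(B)$.
\end{proof}

Taking $A=0$, we see that an object has unital cohomology exactly when its restriction to $\omega_X$ is the canonical module. This is the unit condition of \cite[Corollary 6.1.2]{R}.

\subsection{Removing the Resolution}
Let $A$ be a countably generated chiral algebra in degree $0$. Call $A$ \emph{acyclic on $S$} if $D^+(A)\to\Fact^+(A)$ is an equivalence. For a quasi-free resolution $B$, let $\cU_n(A)$ be the pro-sheaf $\{H^{-n}(U_\alpha)\}$ on $S$.

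\begin{cor}\label{crit}
The pro-sheaves $\cU_n(A)$ do not depend on $B$. The algebra $A$ is acyclic on $S$ if and only if $\cU_n(A)=0$ for all $n>0$.
\end{cor}
\begin{proof}
By Theorem \ref{main} and Lemma \ref{test}, the system $\{\tau^{\ge-n}U_\alpha\}$ corepresents $R\Gamma(S,-)$ on $\Fact^{\ge-n}(A)$. This proves independence. The modules $H^0(U_\alpha)$ form a generating system for $A$. So $A$ is acyclic if and only if $\colim\Hom_A(\tau^{<0}U_\alpha,N)=0$ for all bounded below $N$. This holds if the $\cU_n(A)$ with $n>0$ vanish. Conversely, if it holds, take $N=\tau^{[-n,-1]}U_\alpha$. Then $\tau^{<0}U_\beta\to N$ is zero for some $\beta$, and hence so is $H^{-n}(U_\beta)\to H^{-n}(U_\alpha)$.
\end{proof}

If $\ell=0$, then (\ref{formula}) becomes
\begin{equation}\label{comm}
U_\alpha=\Sym_{\cO_S}\Big(\bigoplus_a p_*\big(E_a(\infty Z)/E_a(-\alpha(a)Z)\big)[|a|]\Big).
\end{equation}
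The differential is the derivation which takes a mode of $a$ to the same mode of $da$. This is the DG algebra of functions on the derived space of horizontal loops with poles bounded by $\alpha$. So for commutative $A$, Theorem \ref{main} describes $\Fact^+(A)$ by discrete DG modules over the functions on the derived horizontal loop space. Countable generation takes the place of the finite presentation assumed in \cite{GLC}.

\section{Vertex Algebras}\label{vertex}
\subsection{Conical Algebras}
Let $V$ be a vertex algebra with translation operator $T$. Suppose that it has an exhaustive filtration $k\cdot1=V_{\le0}\subset V_{\le1}\subset\cdots$, stable under $T$ and compatible with all products, such that $G=\gr V$ is commutative. Thus $G$ is a differential algebra graded by \emph{weight}. A bar denotes the part of positive weight.

\begin{defn}
The algebra $G$ is conical if it has finitely many differential generators $x_i$, of weights $d_i>0$, such that $x_i\mapsto f^{d_i}x_i$ defines a homomorphism of differential algebras
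\[ \sigma:G\longrightarrow G\otimes k[f,f',f'',\dots]. \]
It is of finite type if each Andr\'e--Quillen homology group $\AQ_n(G)$, with coefficients in $k$, is a finitely generated $k[T]$-module.
\end{defn}

Let $A$ be the chiral algebra of $V$ on $X=\bA^1$. If $V$ is quasi-conformal, $X$ may be any curve \cite[Chapter 19]{FBZ}.

\begin{thm}\label{va}
Suppose that $G$ is conical. If $G$ is of finite type, then $D^+(A)\simeq\Fact^+(A)$ on every power of $X$. If $V=G$ and $G$ is not of finite type, then $A$ is not acyclic on any power of $X$.
\end{thm}

The arc algebra of $k[x_1,\dots,x_s]/(g_1,\dots,g_r)$ is conical whenever the $g_i$ are weighted homogeneous. If the $T^ng_i$ form a regular sequence, the Koszul resolution shows that it is of finite type. The case $r=0$ covers vertex algebras freely generated by finitely many fields of positive integral or half-integral conformal weight, filtered by the doubled weights of the generators. Universal affine $W$-algebras are examples \cite{KW}. By \cite{EF}, the nilpotent cone of a simple Lie algebra also gives a regular sequence. This covers the quotient of the critical level affine vertex algebra by the augmentation ideal of its center.

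On the other hand, the square-zero algebra $G=k\oplus k[T]x$ is conical, and $\AQ_1(G)=\Sym^2(k[T]x)$ has infinite rank. It is therefore not acyclic. We do not know whether the arc algebra of every finitely generated positively graded algebra is of finite type.

\begin{lemma}\label{minimal}
A conical algebra $G$ has a resolution $\tilde G=\Sym(k[T]\otimes E)\to G$, graded by weight, with decomposable differential. Here $k[T]\otimes E^{-n}\simeq\AQ_n(G)$, and $E^{-n}$ lies in weights $>n$.
\end{lemma}
\begin{proof}
Differentiate $\sigma$ with respect to $f'$ at the constant function $f=1$. This gives a locally nilpotent derivation $\eta$ of $G$ with $\eta(T^nx_i)=nd_iT^{n-1}x_i$. On weight $w$ we have $[\eta,T]=w$. Both operators act on the Harrison complex, which computes $\AQ(G)$ and whose $n$-th term is a quotient of $\bar G^{\otimes(n+1)}$. So $\AQ_n(G)$ lies in weights $>n$. Each of its weight spaces is a module over the Weyl algebra with $\eta$ locally nilpotent, hence is free over $k[T]$.

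Now build $\tilde G$ by induction on the weight. Suppose that the generators of weight $<w$ give a quasi-isomorphism in weights $<w$. Comparing Harrison complexes shows that the cone has homology $\AQ(G)_w$ in weight $w$. Lift a basis of this free module to cycles, and adjoin the corresponding generators.
\end{proof}

\subsection{Rescaling}
In this subsection and the next, $X=\bA^1$ with coordinate $t$, and $G$ is conical of finite type. Let $h=\prod_{i\in I_0}(t-y_i)$ be the equation of $Z$, and let $U_\alpha$ be the modules (\ref{comm}) for $\tilde G$.

The function $\alpha=0$ is admissible, and $U_0$ is a complex of flat $\cO_S$-modules in degrees $\le0$. Its fiber at a geometric point is a tensor product of copies of $\tilde G$, one for each distinct $y_i$. These fibers have cohomology only in degree $0$. Since $S$ is Noetherian, $U_0$ is a resolution of a flat module $Q_0$.

Put $f=h^m$ in $\sigma$. We get an endomorphism $\sigma_m$ of $G\otimes\cO_{X\times S}$, which is invertible off $Z$. Chiral actions involve the algebra only off $Z$, and so do the Chevalley complexes of modules. Let $Q_m$ be $Q_0$ with the action twisted by $\sigma_m^{-1}$. It is the universal $G$-module with a section on which each $x_i$ has pole order $\le md_i$.

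\begin{lemma}\label{uniform}
Let $N$ be a quasi-coherent sheaf on $S$ on which $\bar G$ acts by zero, and let $L_{m,w}$ be the weight $w$ factor of $\Hom_G(Q_m,N)$.
\begin{enumerate}
\item For each $n$ there is a $w(n)$ such that $L_{m,w}$ lies in degrees $>n$ for all $w>w(n)$ and all $m$.
\item We have $L_{m,0}=R\Gamma(S,N)$, and $\colim_mL_{m,w}=0$ for $w>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Corollary \ref{addunit}, $L_{m,w}=\Hom(C(\bar G,Q_m)_w,r_0N)$. This gives $L_{m,0}$. The map $\sigma_m$ identifies $C(\bar G,Q_0)$ with $C(\bar G,Q_m)$. Replace $(G,Q_0)$ by $(\tilde G,U_0)$. By Proposition \ref{univ}, the resulting complex has a filtration with associated graded object $K^0$. For each $n$, only finitely many words $c$ satisfy $\mathrm{length}(c)+|c|\le n$. Let $w(n)$ be their largest weight. This proves (1).

Under these identifications, the transition map $Q_{m'+m}\to Q_{m'}$ becomes the $\sigma_m$-semilinear map $\theta_m:Q_0\to Q_0$ which fixes the generator. So we must show that each class $\phi$ in $L_{0,w}$, $w>0$, is killed by some $\theta_m$. By Theorem \ref{main} and Lemma \ref{test}, $\phi$ dies on some $U_\alpha$.

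Since $\tilde G$ is free, $\sigma$ lifts to a map $\tilde\sigma:\tilde G\to\tilde G\otimes k[f,f',\dots]$. We may choose it to preserve weights and to be homogeneous of degree $v$ in $f$ and its derivatives on weight $v$. Let $\tilde\sigma_m$ be its value at $f=h^m$. For a generator $a$, the element $\tilde\sigma_m(a)$ is a combination of finitely many fixed elements of $\tilde G$. The coefficients are divisible by $h^{m-C}$, with $C$ independent of $m$. So $\tilde\sigma_m(a)$ has pole order $0$ on $1_\alpha$ for large $m$.

By Lemma \ref{minimal} there are finitely many generators of weight $\le w$, and the others do not affect weight $w$. Hence, for large $m$, the universal property gives a $\tilde\sigma_m$-semilinear map $U_0\to U_\alpha$ in weights $\le w$ which preserves the generator. Its composite with $U_\alpha\to U_0$ lifts $\theta_m$. Thus $\theta_m$ acts on the weight $w$ Chevalley complex through that of $U_\alpha$, and it kills $\phi$.
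\end{proof}

\subsection{Quantization}
Lift $x_i$ to $V_{\le d_i}$. Let $P_m$ be the universal $A$-module with a section on which each $x_i$ has pole order $\le md_i$. It exists as a quotient of a module $U_\alpha$ for a free algebra on the $x_i$. The $P_m$ form a generating system. Filter $P_m$ by the total filtration degree of the modes applied to the generator. There is then a canonical surjection $Q_m\to\gr P_m$.

\begin{lemma}\label{pbw}
For large $m$, the map $Q_m\to\gr P_m$ is an isomorphism.
\end{lemma}
\begin{proof}
We first construct a module at one point. In the vertex algebra $V[t]=V\otimes k[t]$, where $Tt=1$, we have
\begin{equation}\label{prod}
(t^au)_{(n)}(t^bv)=\sum_{s\ge0}\binom as t^{a+b-s}\,u_{(n+s)}v.
\end{equation}
Let $V'$ be the subalgebra generated by $t$ and the elements $x'_i=t^{md_i}x_i$. Filter it by the $k[t]$-spans $V'_{\le w}$ of the monomials $x'_{i_1(n_1)}\cdots x'_{i_r(n_r)}1$ with $\sum d_{i_s}\le w$. We claim:
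\begin{equation}\label{bound}
\text{for $v\in V_{\le w}$ there is a $C$ such that $t^{mw+C}v\in V'_{\le w}$ for all $m$.}
\end{equation}
It suffices to treat monomials $v=x_{i(n)}u$. Use induction on the length, and then descending induction on $n$, noting that $v=0$ for large $n$. Apply (\ref{prod}) to $x'_i$ and the multiple of $u$ given by induction. The term $s=0$ is a multiple of $v$ of the required form. The other terms lie in $V'_{\le w}$ after multiplication by a fixed power of $t$. This proves (\ref{bound}).

The algebra $G$ is finitely presented, by Lemma \ref{minimal}. Let $\rho$ be a normally ordered lift of one of its homogeneous defining relations, or an expression $x_{i(n)}x_j$ with $n\ge0$. Let $w$ be its weight as an expression in the $x_i$. By (\ref{prod}),
\[ \rho(x')=\sum_{s=0}^{C}t^{mw-s}v_s(m), \]
where $C$ is independent of $m$ and the $v_s(m)$ lie in a fixed finite-dimensional subspace of $V_{\le w}$. The symbol of $\rho(x')$ in $G_w[t]$ is zero, because $G$ is conical and commutative. So $v_s(m)\in V_{\le w-1}$. By (\ref{bound}), $\rho(x')\in V'_{\le w-1}$ for large $m$. Only finitely many $\rho$ have to be considered.

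For large $m$ we therefore have a surjection of differential algebras $G[t]\to\gr V'$ with $x_i\mapsto x'_i$. Its composite with $\gr V'\to G[t]$ is $\sigma$ at $f=t^m$. This is invertible after inverting $t$, hence injective. So $\gr V'\simeq G[t]$.

Put $W=V'/tV'$. It is a $V'$-module on which $Y(t,z)=z$. Hence it is a module over $V'[t^{-1}]\supset V$, with $Y(x_i,z)=z^{-md_i}Y(x'_i,z)$. By (\ref{bound}) it is a filtered $V$-module. Since $\gr V'$ has no $t$-torsion, $\gr W$ is $G$ with the rescaled action.

At the generic point of $S$ the $y_i$ are distinct. Placing a copy of $W$ at each of them makes $W^{\otimes I_0}\otimes k(S)$ a chiral module, which receives a filtered map from $P_m$. The composite
\[ Q_m\longrightarrow\gr P_m\longrightarrow(\gr W)^{\otimes I_0}\otimes k(S)=Q_m\otimes_{\cO_S}k(S) \]
is restriction to the generic point. It is injective because $Q_m$ is flat.
\end{proof}

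\begin{proof}[Proof of Theorem \ref{va}]
Suppose that $G$ is of finite type and $X=\bA^1$. Let $N$ be a chiral $A$-module. By Lemmas \ref{filt} and \ref{pbw}, for large $m$ the complex $\Hom_A(P_m,N)$ is the limit of a tower with layers $L_{m,w}$. By Lemma \ref{uniform}(1), each of its cohomology groups is computed at a finite stage which is independent of $m$. By Lemma \ref{uniform}(2), the map (\ref{eff}) is a quasi-isomorphism. So $A$ is acyclic.

Now let $X$ be arbitrary. Given a closed point of $S$, choose a rational function $t$ on $X$ which is \'etale at the corresponding geometric points and separates them. Near these points $A$ is pulled back from $\bA^1$. By (\ref{formula}), a quasi-free resolution pulls back to a quasi-free resolution, and the $U_\alpha$ pull back to the $U_\alpha$ near the given point of $S$. So $\cU_n(A)$ vanishes locally on $S$ for $n>0$. Since $S$ is quasi-compact, Corollary \ref{crit} applies.

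Conversely, suppose that $V=G$ and that $A$ is acyclic on $S$. Use the resolution of Lemma \ref{minimal}. At the generic point of $S$, the algebra (\ref{comm}) is obtained by extension of scalars from a tensor power of the augmented DG algebra
\[ R_\alpha=\Sym\Big(\bigoplus_a k((t))/t^{\alpha(a)}k[[t]]\,[|a|]\Big). \]
Since $R_\alpha$ is a retract of its tensor power, Corollary \ref{crit} shows that $R_\alpha\to H^0(R_\alpha)$ induces isomorphisms of pro-vector spaces on cohomology. The same then holds for tensor powers of the augmentation ideals, and hence for Harrison homology. The differential of $R_\alpha$ is decomposable, so
\[ \Big\{\bigoplus_{|a|=n}k((t))/t^{\alpha(a)}k[[t]]\Big\}_\alpha\simeq\{\AQ_n(H^0R_\alpha)\}_\alpha. \]
The algebra $H^0(R_\alpha)$ depends only on the values of $\alpha$ on the finitely many generators of degree $0$. So the right side is isomorphic to a countable system. The transition maps on the left are surjective. It follows that there are countably many functions $\alpha_j$ such that every $\alpha$ is bounded by some $\alpha_j$ on the set $\{a:|a|=n\}$. By the diagonal argument this set is finite. Thus $G$ is of finite type.
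\end{proof}

\section{Counterexamples}\label{counter}
In this section $X=\bA^1$, and $h$ is again the equation of $Z$. All generators have degree $0$ and trivial line bundle, and they act by zero on $\cO_S$. For a free commutative algebra $A$, Lemmas \ref{filt} and \ref{unit} and formula (\ref{layer}) give
\begin{equation}\label{ext}
H^n\Hom_A(U_\alpha,\cO_S)=\Big(\prod_{c\in\Sigma^n}\Hom_\cO(\cL_c^\alpha,\Gamma_n\cO_S)\Big)^{\fS_n},
\end{equation}
with $\fS_n$ acting with signs. This does not use countability.

\subsection{Uncountably Many Generators}
\begin{propn}\label{aleph}
Let $A$ be the free unital commutative chiral algebra on $\aleph_1$ generators. For no DG chiral algebra $B$ with a quasi-isomorphism $B\to A$ is the functor $D^+(B)\to\Fact^+(A)$ full.
\end{propn}
\begin{proof}
Let $\Sigma$ be the first uncountable ordinal. Lift the generators to $B^0$ and choose a locality function $\ell$ for the lifts. This gives a map $F\to B$ from the corresponding free algebra. For each $b\in\Sigma$, choose an injection $\kappa(-,b):\{a<b\}\to\NN$.

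No nonzero function annihilates $\Gamma_2(\cO_S)$. So for $a<b$ we can choose a section $\phi_{ab}$ of it which is not killed by
\[ (t_1-t_2)^{\ell(a,b)}\big(h(t_1)h(t_2)\big)^{\kappa(a,b)}. \]
By (\ref{ext}), these sections define a class $\phi\in H^2\Hom_A(U_0,\cO_S)$.

Suppose that $\phi$ comes from $D(B)$. Then its restriction to $F$ comes from $D(F)$. By Lemma \ref{test}(1), it dies on the $F$-module $U_\beta$ for some $\beta$. By Proposition \ref{univ}(3), this means that $\phi_{ab}$ is killed by $(t_1-t_2)^{\ell(a,b)}h(t_1)^{\beta(a)}h(t_2)^{\beta(b)}$. Hence $\kappa(a,b)<\max(\beta(a),\beta(b))$ for all $a<b$. But $\beta$ is constant on an uncountable set, and some element $b$ of that set has infinitely many predecessors in it. This contradicts the injectivity of $\kappa(-,b)$.
\end{proof}

\subsection{Unbounded Complexes}
\begin{propn}\label{unb}
Let $A$ be the free unital commutative chiral algebra on one generator. Then $\Psi:D(A)\to\Fact(A)$ is not fully faithful.
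\end{propn}
\begin{proof}
Here $\alpha\in\NN$. The group (\ref{ext}) is $\Lambda^n_{\cO(S)}W_\alpha$, where $W_\alpha=\Hom(\cO(-\alpha Z),\Gamma_1\cO_S)$ is free of infinite rank. The transition maps are surjective. Let $N=\bigoplus_{n\ge1}\cO_S[n]$. By left completeness $\Psi(N)$ is also the product of the $\cO_S[n]$, so
\[ H^0\Hom_A(U_\alpha,N)=\prod_{n\ge1}\Lambda^nW_\alpha. \]
Choose $\phi_n\in\Lambda^nW_0$ with nonzero image in $\Lambda^nW_n$. The class $(\phi_n)$ survives for every $\alpha$. On the other hand, Lemma \ref{test}(1) gives $\colim H^0\Hom_{D(A)}(U_\alpha,N)=H^0R\Gamma(S,N)=0$.
\end{proof}

\end{document}
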